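\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A short proof of the Barthe--Klartag spectral gap estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthe and Klartag proved that for $1\le p\le 2$, an even log-concave perturbation of the density $e^{-\|x\|_p^p}$ on $\RR^n$ has Poincar\'e constant at most $C(\log n)^{(2-p)/p}$. We give a short proof with an explicit constant, based on the Bakry--\'Emery inequality and the Bochner formula. It uses neither the Gaussian correlation inequality, nor E.~Milman's stability theorem, nor any estimate towards the Kannan--Lov\'asz--Simonovits conjecture. One argument covers all values of $p$ and all log-concave Gaussian mixtures.
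\end{abstract}

\section{Introduction}

Probability densities proportional to $\exp(-\|x\|_1-Q(x))$, where $Q$ is a positive semi-definite quadratic form on $\RR^n$, occur in sparse regression. Gadat asked whether their spectral gap has a lower bound that does not involve $Q$, see \cite{BK}. Recall that the Poincar\'e constant $C_P(\mu)$ of a probability measure $\mu$ on $\RR^n$ is the smallest $K$ for which every locally Lipschitz function $f$ satisfies
\[ \Var_\mu(f)\le K\int |\nabla f|^2\,d\mu. \]
Here $|\cdot|$ is the Euclidean norm, and the variance is infinite when $f\notin L^2(\mu)$. The purpose of this note is to give a simple proof of the answer found by Barthe and Klartag.

\begin{theo}[{\cite[Theorem 1]{BK}}]\label{th:main}
Let $n\ge 2$ and $p\in[1,2]$. If $F:\RR^n\to\RR$ is even and convex, then the probability measure $\mu$ with density proportional to $e^{-\|x\|_p^p-F(x)}$ satisfies
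\[ C_P(\mu)\le C(\log n)^{\frac{2-p}{p}}, \]
where $C$ is a universal constant. One may take $C=768$.
\end{theo}

The proof in \cite{BK} reduces the problem to odd functions. It then writes $e^{-|s|^p}$ as a mixture of Gaussians, following Eskenazis, Nayar and Tkocz \cite{ENT}, and applies the Brascamp--Lieb inequality to each component. This produces a Poincar\'e inequality with an unbounded weight in front of the gradient. Two deep results are needed to remove the weight. Royen's Gaussian correlation inequality \cite{royen}, as extended in \cite{ENT}, shows that a cube of logarithmic size carries half of the mass. E.~Milman's stability theorem \cite{milman} then transfers the Poincar\'e inequality from this cube to the whole space. Cattiaux and Guillin \cite{CG} later recovered part of the results of \cite{BK}, in a slightly weaker form, by a semigroup method that also goes through Milman's work.

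The Kannan--Lov\'asz--Simonovits conjecture has recently been proved, see Bizeul, Klartag and Lehec \cite{BKL}, Song and Zhang \cite{SZ}, and Balasubramanian and Kasiviswanathan \cite{BaKa}. Together with the covariance estimate of \cite[Section 3.3]{BK}, it removes the logarithm from Theorem~\ref{th:main}. That route is much longer, and we do not recover its dimension-free conclusion. What is new here is the proof of Theorem~\ref{th:main}, and not the order of the bound.

\medskip
It is convenient to work in a more general setting. Call a function $U:\RR\to\RR$ \emph{admissible} if it is convex and there is a probability measure $m$ on $(0,\infty)$ with
\begin{equation}\label{eq:mixture}
e^{-U(s)}=\int_0^\infty e^{-ts^2}\,dm(t),\qquad s\in\RR.
\end{equation}
Such a function is even, vanishes at the origin and increases to infinity on $[0,\infty)$. Throughout the paper,
\[ \ell=2\log(4n). \]

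\begin{theo}\label{th:general}
Let $U_1,\ldots,U_n$ be admissible, and let $R>0$ be such that $U_i(R)\ge \ell$ for all $i$. If $F:\RR^n\to\RR$ is even and convex, then the probability measure $\mu$ with density proportional to $\exp\big(-\sum_i U_i(x_i)-F(x)\big)$ satisfies
\[ C_P(\mu)\le 128\,\frac{R^2}{\ell}. \]
\end{theo}

Theorem~\ref{th:main} is the case $U_i(s)=|s|^p$, $R=\ell^{1/p}$. We keep two ideas from \cite{BK}, namely the Gaussian mixture and the reduction to odd functions, and we prove what we need about both. The difference is that we normalize the inequality for each component so that \emph{the gradient carries no weight}. The weight then falls on $f^2$, and we only have to bound its average from below at each point. The weight given by the Poincar\'e inequality is too small far from the origin, but a Hardy-type term supplied by the logarithmic Sobolev inequality makes up for this. No truncation of $\mu$ is required, and no estimate on its tails.

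Section~\ref{sec:odd} contains the inequality for a single component and the reduction to odd functions. The theorems are proved in Section~\ref{sec:mixtures}. Routine questions of regularity are settled in the Appendix.

\section{Odd functions and even log-concave measures}\label{sec:odd}

\subsection{Uniformly convex potentials}

Write $\Ent_\nu(g)=\int g\log g\,d\nu-\int g\,d\nu\cdot\log\int g\,d\nu$. We use the following classical result.

\begin{theo}[Bakry--\'Emery \cite{BE}]\label{th:BE}
Let $\tau>0$, let $W:\RR^n\to\RR$ be convex, and let $\nu$ be the probability measure with density proportional to $e^{-\tau|x|^2-W(x)}$. Then for all $f\in C_c^\infty(\RR^n)$,
\[ \Ent_\nu(f^2)\le \frac1\tau\int|\nabla f|^2\,d\nu
\qquad\text{and}\qquad
\Var_\nu(f)\le\frac1{2\tau}\int|\nabla f|^2\,d\nu. \]
Moreover, $\int e^{sg}\,d\nu\le e^{s^2/(4\tau)}$ for all $s\in\RR$ and all $1$-Lipschitz functions $g$ with $\int g\,d\nu=0$.
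\end{theo}

The last two inequalities are the usual consequences of the first, by linearization and by Herbst's argument; see \cite[Chapter 5]{BGL}. Smoothness of $W$ is not needed, as one sees by mollifying it.

The next lemma combines Theorem~\ref{th:BE} with the entropy inequality. This way of bounding $\int\Phi f^2\,d\nu$ is familiar from lower bounds for Schr\"odinger operators, see Gross \cite{gross}.

\begin{lemma}\label{lem:hardy}
In the setting of Theorem~\ref{th:BE}, assume that $W$ is even. Then for every odd $f\in C_c^\infty(\RR^n)$,
\begin{equation}\label{eq:hardy}
\int\Big(\tau+\frac{\tau^2\|x\|_\infty^2}{\ell}\Big)f^2\,d\nu\le\frac32\int|\nabla f|^2\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, $f$ and the coordinate functions have mean zero. In particular,
\begin{equation}\label{eq:poinc}
\tau\int f^2\,d\nu\le\frac12\int|\nabla f|^2\,d\nu.
\end{equation}
If $G$ is a standard Gaussian variable, then
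\[ \int e^{\tau x_i^2/2}\,d\nu=\mathbb E\int e^{\sqrt\tau\,Gx_i}\,d\nu\le \mathbb E\,e^{G^2/4}=\sqrt2. \]
Hence $\Phi(x)=\tau\|x\|_\infty^2/2$ satisfies $\int e^\Phi d\nu\le\sqrt2\,n$. We apply the entropy inequality (that is, Jensen's inequality for the measure proportional to $f^2\,d\nu$), followed by Theorem~\ref{th:BE} and \eqref{eq:poinc}:
\[ \int\Phi f^2\,d\nu\le\Ent_\nu(f^2)+\log\Big(\int e^\Phi d\nu\Big)\int f^2\,d\nu
\le\frac{2+\log(\sqrt2\,n)}{2\tau}\int|\nabla f|^2\,d\nu. \]
Note that $2+\log(\sqrt2\,n)\le\ell$. Multiply by $2\tau/\ell$ and add \eqref{eq:poinc}.
\end{proof}

\subsection{From odd functions to all functions}

Let $d\mu=e^{-V}dx$ be a probability measure, with $V:\RR^n\to\RR$ convex. Then $V$ is locally Lipschitz, and for $u\in C_c^\infty(\RR^n)$ we may set $Lu=\Delta u-\langle\nabla V,\nabla u\rangle$. Integrating by parts,
\begin{equation}\label{eq:ibp}
\int g\,Lu\,d\mu=-\int\langle\nabla g,\nabla u\rangle\,d\mu,\qquad g\in H^1_{\mathrm{loc}}(\RR^n).
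\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\mu)$. The following two facts are standard for smooth $V$, see \cite{CFM}. The Appendix gives a proof which needs no smoothness.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item[(i)] For every $u\in C_c^\infty(\RR^n)$ we have $\sum_i\|\nabla\partial_iu\|^2\le\|Lu\|^2$.
\item[(ii)] Every $f\in L^2(\mu)$ of mean zero is an $L^2(\mu)$-limit of functions $Lu_k$ with $u_k\in C_c^\infty(\RR^n)$.
\end{enumerate}
\end{lemma}

The next proposition goes back to Klartag \cite{klartag}, and appears for general even log-concave measures in \cite[Section 2.3]{BK}. As there and in \cite{CFM}, the point is that the derivatives of an even function are odd.

\begin{proposition}\label{prop:odd}
Assume that $V$ is even, and that $\|u\|^2\le K\|\nabla u\|^2$ for all odd $u\in C_c^\infty(\RR^n)$. Then $C_P(\mu)\le K$.
\end{proposition}

\begin{proof}
We first check that
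\begin{equation}\label{eq:dual}
\|\nabla u\|\le\sqrt K\,\|Lu\|,\qquad u\in C_c^\infty(\RR^n).
\end{equation}
If $u$ is odd, then $\|\nabla u\|^2\le\|u\|\,\|Lu\|\le\sqrt K\,\|\nabla u\|\,\|Lu\|$ by \eqref{eq:ibp}. If $u$ is even, then each $\partial_iu$ is odd, so $\|\nabla u\|^2\le K\sum_i\|\nabla\partial_iu\|^2\le K\|Lu\|^2$. Since $L$ preserves parity, both $\|\nabla u\|^2$ and $\|Lu\|^2$ are the sums of the contributions of the even and odd parts of $u$. This proves \eqref{eq:dual}.

Now let $f\in L^2(\mu)$ be locally Lipschitz with mean zero and $\|\nabla f\|<\infty$. With $u_k$ as in Lemma~\ref{lem:L}(ii),
\[ \|f\|^2=\lim_k\int f\,Lu_k\,d\mu\le\limsup_k\|\nabla f\|\,\|\nabla u_k\|\le\sqrt K\,\|\nabla f\|\,\|f\|. \]
Functions outside $L^2(\mu)$ are handled by truncation and Fatou's lemma.
\end{proof}

\section{Perturbed Gaussian mixtures}\label{sec:mixtures}

\subsection{The mixing variables}

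Let $U_1,\ldots,U_n$ be admissible, with measures $m_1,\ldots,m_n$ as in \eqref{eq:mixture}. For each $x\in\RR^n$, the formula
\[ d\pi_x(t)=\prod_{i=1}^n e^{U_i(x_i)-t_ix_i^2}\,dm_i(t_i) \]
defines a probability measure on $(0,\infty)^n$. It is the conditional law of the mixing variables given $x$, and it does not involve the perturbation $F$. Set $\tau(t)=\min_it_i$.

\begin{lemma}\label{lem:weight}
Assume that $U_i(\ell)\ge\ell$ for all $i$. Then for every $x\in\RR^n$,
\[ \int\Big(\tau(t)+\frac{\tau(t)^2\|x\|_\infty^2}{\ell}\Big)\,d\pi_x(t)\ge\frac{3}{256\,\ell}. \]
\end{lemma}

\begin{proof}
Put $r=\max\{\ell,\|x\|_\infty\}$. As $U_i$ is convex and $U_i(0)=0$, we have $U_i(2r)-U_i(r)\ge U_i(r)\ge r$. By Markov's inequality and \eqref{eq:mixture},
\begin{align*}
\pi_x\Big(t_i\le\frac1{8r}\Big)\le e^{r/2}\int e^{-4r^2t_i}\,d\pi_x(t)
&=\exp\Big(\frac r2+U_i(x_i)-U_i\big(\sqrt{x_i^2+4r^2}\,\big)\Big)\\
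&\le\exp\Big(\frac r2+U_i(r)-U_i(2r)\Big)\le e^{-r/2}\le\frac1{4n}.
\end{align*}
Thus $\tau(t)>1/(8r)$ with probability at least $3/4$. On this event, the first term of the integrand exceeds $1/(8\ell)$ if $r=\ell$, and the second exceeds $1/(64\ell)$ if $r=\|x\|_\infty$.
\end{proof}

\subsection{Averaging the components}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Admissibility is preserved by dilations, and both $C_P(\mu)$ and $R^2$ are homogeneous of degree two. We may therefore assume that $R=\ell$. After adding a constant to $F$, the density of $\mu$ is $e^{-V}$, where $V(x)=\sum_iU_i(x_i)+F(x)$ is even and convex.

For $t\in(0,\infty)^n$ let
\[ \rho_t(x)=\exp\Big(-\sum_{i=1}^n t_ix_i^2-F(x)\Big). \]
The function $-\log\rho_t(x)-\tau(t)|x|^2$ is even and convex in $x$. Normalizing constants cancel in \eqref{eq:hardy}, so for every odd $f\in C_c^\infty(\RR^n)$,
\[ \int\Big(\tau(t)+\frac{\tau(t)^2\|x\|_\infty^2}{\ell}\Big)f(x)^2\rho_t(x)\,dx\le\frac32\int|\nabla f(x)|^2\rho_t(x)\,dx. \]
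Integrate in $t$ against $m=m_1\otimes\cdots\otimes m_n$. Since $\rho_t(x)\,dm(t)=e^{-V(x)}\,d\pi_x(t)$, Tonelli's theorem and Lemma~\ref{lem:weight} give
\[ \frac3{256\,\ell}\int f^2\,d\mu\le\frac32\int|\nabla f|^2\,d\mu. \]
By Proposition~\ref{prop:odd}, $C_P(\mu)\le128\,\ell=128R^2/\ell$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $0<\alpha\le1$, the function $y\mapsto e^{-y^\alpha}$ on $[0,\infty)$ is the Laplace transform of a probability measure on $(0,\infty)$. This is a positive stable law if $\alpha<1$, see \cite[Section XIII.6]{feller}, and a Dirac mass if $\alpha=1$. Taking $\alpha=p/2$ and $y=s^2$, we see that $U(s)=|s|^p$ is admissible for $1\le p\le2$. Theorem~\ref{th:general} with $R=\ell^{1/p}$ yields
\[ C_P(\mu)\le128\,\ell^{\frac{2-p}{p}}. \]
Finally, $\ell\le6\log n$ for $n\ge2$, and $0\le(2-p)/p\le1$.
\end{proof}

\begin{rem}
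Theorem~\ref{th:general}, and hence Theorem~\ref{th:main}, remains true with the same constant if $F$ takes the value $+\infty$, provided that $\{F<\infty\}$ has non-empty interior. See Section~\ref{sec:infinite}.
\end{rem}

We also recover the estimate for general mixtures in \cite[Section 3.3]{BK}. A Gaussian mixture is the law of $\sigma G$, where $G$ is a standard Gaussian variable and $\sigma>0$ is independent of $G$.

\begin{corollary}
Let $n\ge2$, and let $\mu_1,\ldots,\mu_n$ be log-concave Gaussian mixtures on $\RR$. If the probability measure $\mu$ has an even log-concave density with respect to $\mu_1\otimes\cdots\otimes\mu_n$, then for a universal constant $C$,
\[ C_P(\mu)\le C\log n\cdot\max_i\Var(\mu_i)\le C\log n\cdot\max_iC_P(\mu_i). \]
\end{corollary}

\begin{proof}
The density $\varphi_i$ of $\mu_i$ is bounded, and $U_i=\log(\varphi_i(0)/\varphi_i)$ is admissible. Let $a_i=e/(2\varphi_i(0))$. From $2a_i\varphi_i(a_i)\le1$ we get $U_i(a_i)\ge1$, so $U_i(\ell a_i)\ge\ell$ by convexity. Theorem~\ref{th:general} and the above remark give $C_P(\mu)\le128\,\ell\max_ia_i^2$. Among densities bounded by $\varphi_i(0)$, the uniform density on an interval of length $1/\varphi_i(0)$ has the least variance. Hence $\Var(\mu_i)\ge1/(12\varphi_i(0)^2)$, that is, $a_i^2\le3e^2\,\Var(\mu_i)$.
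\end{proof}

\section{Appendix: regularity}

\subsection{Proof of Lemma~\ref{lem:L}}

(i) For smooth $V$, two integrations by parts give the Bochner formula
\[ \int(Lu)^2e^{-V}dx=\int\Big(\sum_i|\nabla\partial_iu|^2+\langle D^2V\,\nabla u,\nabla u\rangle\Big)e^{-V}dx, \]
and the last term is non-negative. In general, apply this to mollifications $V_\varepsilon$ of $V$. They are convex, and on the support of $u$ we have $V_\varepsilon\to V$ uniformly and $\nabla V_\varepsilon\to\nabla V$ in $L^2$. So the inequality passes to the limit.

\medskip\noindent
(ii) It suffices to show that a function $h\in L^2(\mu)$ orthogonal to $L(C_c^\infty(\RR^n))$ is constant. The function $g=he^{-V}$ is in $L^2_{\mathrm{loc}}$ and solves $\Delta g=-\mathrm{div}(g\nabla V)$ in the sense of distributions. The right-hand side is in $H^{-1}_{\mathrm{loc}}$, so $g\in H^1_{\mathrm{loc}}$ by interior regularity for the Laplacian. Hence $h\in H^1_{\mathrm{loc}}$. By \eqref{eq:ibp}, $\int\langle\nabla h,\nabla u\rangle\,d\mu=0$ for all $u\in C_c^\infty(\RR^n)$, and thus for all compactly supported $u\in H^1$. The choice $u=\chi^2h$, with $\chi\in C_c^\infty(\RR^n)$, gives
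\[ \int|\nabla(\chi h)|^2\,d\mu=\int h^2|\nabla\chi|^2\,d\mu. \]
Take $\chi=1$ on the ball of radius $k$, with $|\nabla\chi|\le1/k$ everywhere. Letting $k\to\infty$ shows that $\nabla h=0$. \qed

\subsection{Perturbations which may vanish}\label{sec:infinite}

Let $F:\RR^n\to(-\infty,+\infty]$ be even and convex, and finite on a set with non-empty interior. The functions $F_k(x)=\inf_y\{F(y)+k|x-y|\}$ are finite, even, convex and bounded below by $F(0)$. They increase to $F$ outside the boundary of $\{F<\infty\}$, hence almost everywhere. Apply Theorem~\ref{th:general} to $F_k$. By dominated convergence, the resulting inequality passes to the limit for compactly supported Lipschitz functions $f$. It extends to bounded locally Lipschitz functions by multiplying with cutoffs $0\le\chi\le1$ as above, and then to all locally Lipschitz functions by truncation.

\end{document}
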